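# Sharp constants in the decoupling inequalities for U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every order $k$, the best constants in both directions of the decoupling inequality for Banach-space-valued U-statistics. The same two constants are optimal for convex functions, for rearrangement invariant norms, and as dilations in the tail inequality. The forward constants are $7, 53, 655,\dots$ and the reverse constants are $3, 9, 85/3,\dots$. We also prove the forward tail inequality with a dilation arbitrarily close to the optimal one and a loss in probability that is only exponential in $k$. An exponential loss is necessary.

## 1. Introduction

Fix $n\ge k\ge2$. Let $X=(X_1,\dots,X_n)$ have independent coordinates in a measurable space $\mathcal X$. Let $X^1,\dots,X^k$ be copies of $X$, independent of each other and of $X$. Let $E$ be a separable real Banach space. For each $k$-tuple $\mathbf i$ of distinct elements of $[n]$, let $h_{\mathbf i}:\mathcal X^k\to E$ be measurable. Put

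$$H(x^1,\dots,x^k)=\sum_{\mathbf i}h_{\mathbf i}(x^1_{i_1},\dots,x^k_{i_k}),\qquad U=H(X,\dots,X),\qquad V=H(X^1,\dots,X^k).$$

The kernels are *symmetric* if $h_{\mathbf i}(s_1,\dots,s_k)$ is unchanged when indices and arguments are permuted simultaneously. A *chaos* is the case $\mathcal X=\mathbb R$, $h_{\mathbf i}(s)=f_{\mathbf i}s_1\cdots s_k$.

The *forward* decoupling inequalities are

$$\mathbb E\Phi(\|U\|)\le \mathbb E\Phi(c\|V\|),\tag{C}$$
$$\|U\|_{\mathbb L(E)}\le c\,\|V\|_{\mathbb L(E)},\tag{N}$$
$$\mathbb P(\|U\|>ct)\le D\,\mathbb P(\|V\|>t)\qquad(t>0).\tag{T}$$

Here $\Phi:[0,\infty)\to[0,\infty)$ is any convex nondecreasing function and $\mathbb L$ is any rearrangement invariant space. The *reverse* inequalities interchange $U$ and $V$, and are always considered for symmetric kernels.

### Previous results

De la Peña, Montgomery-Smith and Szulga [6, Theorems 2.1 and 2.3] proved forward (N) with
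$$c=\sum_r\binom kr(2r)^r\asymp(2k)^k,$$
and with $c=k^k$ for chaos in centered variables. Their proof of reverse (N) gives the number $B_k$ defined below.

De la Peña [3] proved (C), with $c=8$ for $k=2$. The general constant in [4, Theorem 3.1.1] is $2^k\prod_{j=2}^k(j^j-1)$. For chaos in symmetric variables, Kwapień [11] obtained $k^k$ forward and $k^k/k!$ in reverse. Carando, Marceca and Sevilla-Peris [2] obtained better moment estimates under cotype and distributional assumptions.

Inequality (T) was proved in [6] for chaos, with symmetric variables in the forward direction. De la Peña and Montgomery-Smith [5] proved it in general, with unspecified constants. Gomez [7] describes their dependence on $k$ as being of type $C^{k^2}$. For polynomials, O'Donnell and Zhao [15] record reverse (T) with $c=D=k^{O(k)}$ and state that an analogous forward bound holds. I know of no earlier determination of the optimal $c$ for general U-statistics, even for $k=2$.

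### New results

With the convention $0^0=1$, define

$$A_k=(k-1)\sum_{j=0}^k\binom kj j^j\,|j-1|^{k-j-1},\qquad B_k=\frac1{k!}\sum_{j=1}^k\binom kj j^k .$$

| $k$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| forward constant from [3], [6] | 8 | 271 | 5065 | 122811 |
| $A_k$ | 7 | 53 | 655 | 10569 |
| $B_k$ | 3 | 9 | 85/3 | 275/3 |

Let $w=0.27846\ldots$ solve $we^{w+1}=1$. We show in Section 6 that

$$A_k\sim\sqrt{1+w}\;e^{w(k-1)}k^k,\qquad B_k\sim\frac{w^{-k}}{\sqrt{2\pi(1+w)k}}.\tag{1}$$

Here $e^w\approx1.3211$ and $1/w\approx3.5911$.

**Theorem 1.** The forward inequalities (C), (N), (T) hold with $c=A_k$, and the reverse ones hold with $c=B_k$. In both directions one can take $D=4(16k)^k$. No integrability or distributional symmetry is assumed.

**Theorem 2.** These values of $c$ are optimal.

(a) If $0<c<A_k$, then forward (C) fails, and forward (T) fails for every finite $D$. This happens already for real U-statistics of i.i.d. variables with a single bounded symmetric kernel. It also happens for real chaos in i.i.d. Bernoulli variables.

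(b) If $0<c<B_k$, then reverse (C) fails, and reverse (T) fails for every finite $D$. This happens already for real U-statistics of i.i.d. variables with a single bounded symmetric kernel.

(c) For each fixed $1\le p<\infty$, the best constants in (N) for $\mathbb L=L_p$, valid for all $E$, are $A_k$ forward and $B_k$ in reverse. This is so already for chaos in i.i.d. Bernoulli variables.

**Theorem 3.** (a) For all $0<\eta\le1$ and $t>0$,
$$\mathbb P\big(\|U\|>(1+\eta)A_kt\big)\le 2^{18k}\eta^{-2}\,\mathbb P(\|V\|>t).$$

(b) Whatever the value of $c$, forward (T) requires $D\ge2^{\lfloor k/2\rfloor}$, and reverse (T) requires $D\ge k!$.

Thus the best probability factor is $2^{\Theta(k)}$ in the forward direction, even at dilation $(1+2^{-k})A_k$. In the reverse direction, at dilation $B_k$, it is $k!\,2^{O(k)}$. I do not know whether the forward factor remains exponential at $\eta=0$.

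The upper bound $B_k$ in reverse (C) and (N) is essentially that of [6]. What is new there is its optimality. By (1), the description $B_k\sim k^k/k!$ in [6] needs correction: no constant of that order works in general.

## 2. An extremal problem on the simplex

Let $\Delta=\{p\in[0,\infty)^k:\sum_jp_j\le1\}$. For nonempty $S\subset[k]$ put $p_S=\mathbf 1_S/|S|$, and put $p_\emptyset=0$. Set

$$a_j=(1-k)\,j^j(1-j)^{k-j-1},\qquad b_j=(-1)^{k-j}j^k/k!.$$

Then $\sum_S|a_{|S|}|=A_k$ and $\sum_S|b_{|S|}|=B_k$. Also $a_0<0$, and $(-1)^{k-j}a_j\ge0$ for $j\ge1$.

A function is *multi-affine* if it is affine in each variable separately.

**Lemma 4.** Every multi-affine $G:\mathbb R^k\to E$ satisfies
$$G(1,\dots,1)=\sum_{S\subset[k]}a_{|S|}\,G(p_S).$$

*Proof.* It suffices to take $G(p)=\prod_{j\in R}p_j$, where $|R|=k-m$. Only sets $S\supset R$ contribute, and $\binom ml$ of them have size $k-l$. The right side is therefore
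$$\sum_{l=0}^m\binom ml(1-k)(1-k+l)^{l-1}(k-l)^{m-l}.$$
Abel's binomial identity states that
$$\sum_{l=0}^m\binom ml x(x+l)^{l-1}(y-l)^{m-l}=(x+y)^m.$$
With $x=1-k$ and $y=k$, our sum equals $1$. ∎

We also use the Mazur–Orlicz polarization formula (see [6]). If $L$ is symmetric and $k$-linear, then

$$L(v_1,\dots,v_k)=\sum_{S\ne\emptyset}b_{|S|}\,L(v_S,\dots,v_S),\qquad v_S=\frac1{|S|}\sum_{j\in S}v_j.\tag{2}$$

A single polynomial shows that both formulas are optimal. Write $e_1,\dots,e_k$ for the standard basis of $\mathbb R^k$.

**Lemma 5.** (i) There is a symmetric multi-affine $g:\mathbb R^k\to\mathbb R$ with $|g|\le1$ on $\Delta$ and $g(1,\dots,1)=A_k$.

(ii) There is a symmetric $k$-linear form $q$ on $\mathbb R^k$ with $q(e_1,\dots,e_k)=B_k$ and $|q(p,\dots,p)|\le(\sum_jp_j)^k$ for all $p\in[0,\infty)^k$.

*Proof.* Let $\sigma_0,\dots,\sigma_k$ be the elementary symmetric polynomials. We have $\sigma_r(p_S)=0$ for $r>|S|$, and $\sigma_{|S|}(p_S)>0$. Solving a triangular system gives a unique $g=\sum_rc_r\sigma_r$ with
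$$g(0)=-1,\qquad g(p_S)=(-1)^{k-|S|}\quad(S\neq\emptyset).$$
By Lemma 4, $g(1,\dots,1)=A_k$.

To bound $g$, we use a classical smoothing argument (cf. Hoeffding [8]). Let $G=g$ or $G=-g$. Among the maximizers of $G$ on $\Delta$, choose $p$ whose support $S$ is smallest. We claim that $p=p_S$. This is clear if $S=\emptyset$, so assume otherwise.

Suppose $\sum_jp_j<1$, and take $j\in S$. The function $G$ is affine in coordinate $j$ and has an interior maximum in that coordinate, so it is constant in it. We could then set $p_j=0$, contradicting minimality. Hence $\sum_jp_j=1$.

Now take distinct $j,l\in S$, and vary $p_j,p_l$ with their sum fixed. By symmetry, $G=\alpha+\beta p_jp_l$ on this segment. If $\beta\le0$, an endpoint is a maximizer with smaller support. So $\beta>0$, which forces $p_j=p_l$. This proves the claim, and hence $|g|\le1$ on $\Delta$.

For (ii), let $q$ be the symmetric $k$-linear form with
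$$q(p,\dots,p)=\sum_rc_r\sigma_r(p)\sigma_1(p)^{k-r}.$$
This agrees with $g$ where $\sigma_1=1$, so homogeneity gives the bound. By (2),
$$q(e_1,\dots,e_k)=\sum_{S\neq\emptyset}b_{|S|}g(p_S)=B_k.\qquad∎$$

## 3. Proof of Theorem 1

### Two pointwise identities

Extend each $h_{\mathbf i}$ multilinearly to formal finite linear combinations of point masses $\delta_s$. For $n$-tuples $\mu^j=(\mu^j_i)_{i\le n}$ of such combinations, put
$$L(\mu^1,\dots,\mu^k)=\sum_{\mathbf i}h_{\mathbf i}(\mu^1_{i_1},\dots,\mu^k_{i_k}).$$
The map $L$ is $k$-linear, and it is symmetric if the kernels are. For a real $k\times n$ matrix $z$, define
$$F(z)=L(\mu^1,\dots,\mu^k),\qquad \mu^j_i=z_{ji}\delta_{X_i}+(1-z_{ji})\delta_{X^j_i}.$$
Then $F$ is affine in each row of $z$. Since the indices in $\mathbf i$ are distinct, it is also affine in each column.

Call $z$ a *selector* if it is a $0/1$ matrix with at most one $1$ in each column. For a selector, $F(z)=H(Y^1,\dots,Y^k)$, where $Y^j_i=X_i$ if $z_{ji}=1$ and $Y^j_i=X^j_i$ otherwise. No variable is used twice in the array $Y$. Hence

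$$F(z)\text{ has the law of }V\text{ for every selector }z.\tag{3}$$

We now use random partitions, as in [1, 16]. For $S\neq\emptyset$, let $Z^S$ be a random selector whose columns are independent, each having its $1$ in a uniformly chosen row of $S$. Put $Z^\emptyset=0$. All auxiliary randomness is independent of the samples.

Let $G(p)$ be the value of $F$ at the matrix $z_{ji}=p_j$. Then $G$ is multi-affine, $G(1,\dots,1)=U$, and $G(p_S)=\mathbb E_ZF(Z^S)$. Lemma 4 gives

$$U=\sum_{S\subset[k]}a_{|S|}\,\mathbb E_ZF(Z^S).\tag{4}$$

For the reverse direction, given $\tau:[n]\to[k]$, let $U(\tau)$ be the statistic $U$ computed from the sample $(X_i^{\tau(i)})_i$. It has the law of $U$. Let $\tau^S$ be uniform on $S^n$, and put $v_j=(\delta_{X^j_i})_i$. Then $\mathbb E_\tau U(\tau^S)=L(v_S,\dots,v_S)$. For symmetric kernels, (2) gives, as in [5, 6],

$$V=\sum_{S\ne\emptyset}b_{|S|}\,\mathbb E_\tau U(\tau^S).\tag{5}$$

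The expectations in (4) and (5) are finite averages. So $U/A_k$ is a finite convex combination, with deterministic weights, of random vectors distributed as $V$ or $-V$. Likewise, $V/B_k$ is such a combination of vectors distributed as $U$ or $-U$. Convexity and the triangle inequality give (C) and (N) in both directions.

### Tails

As in [5, 6], we pass to tails by conditional hypercontractivity. The next lemma is a standard form of Bonami's lemma (cf. [14]). We prove it to fix the constants. A function on a product set has *degree at most $k$* if it is a sum of functions of at most $k$ coordinates each.

**Lemma 6.** Give $[j]^n$ the uniform measure, and let $f$ have degree at most $k$.

(i) If $f$ is real, then $\mathbb Ef^4\le(8j)^k(\mathbb Ef^2)^2$.

(ii) If $f$ is $E$-valued, then $\mathbb P(\|f\|\ge\|\mathbb Ef\|)\ge\frac14(8j)^{-k}$.

*Proof.* We may assume $j\ge2$. Put $K=8j\ge16$.

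(i) Use induction on $n$, for all degrees at once. Constant functions are trivial. Write $f=u+d$, where $u$ is the average of $f$ over the last coordinate. Let $d_s$ be $d$ with that coordinate fixed at $s$. Then $u$ has degree at most $k$, and each $d_s$ has degree at most $k-1$.

Put $\alpha=\mathbb Eu^2$ and $\beta=\mathbb Ed^2=j^{-1}\sum_s\mathbb Ed_s^2$. The induction hypothesis and Cauchy–Schwarz give
$$\mathbb Eu^4\le K^k\alpha^2,\qquad \mathbb Eu^2d^2\le K^{k-1/2}\alpha\beta,\qquad \mathbb Ed^4\le jK^{k-1}\beta^2.$$
Since $\mathbb Eu^3d=0$ and $4ud^3\le2u^2d^2+2d^4$,
$$\mathbb Ef^4\le\mathbb Eu^4+8\,\mathbb Eu^2d^2+3\,\mathbb Ed^4\le K^k(\alpha+\beta)^2.$$

(ii) Take a norm-one functional $\varphi$ with $\varphi(\mathbb Ef)=\|\mathbb Ef\|$, and put $\xi=\varphi(f-\mathbb Ef)$. It suffices to bound $\mathbb P(\xi\ge0)$, and we may assume $\xi\not\equiv0$. Hölder's inequality and (i) give $(\mathbb E|\xi|)^2\ge K^{-k}\mathbb E\xi^2$. On the other hand,
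$$(\mathbb E|\xi|)^2=4(\mathbb E\xi_+)^2\le4\,\mathbb E\xi^2\;\mathbb P(\xi\ge0).\qquad∎$$

Fix the samples. If $\|U\|>A_kt$, then (4) gives an $S$ with $\|\mathbb E_ZF(Z^S)\|>t$. The function $F(Z^S)$ has degree at most $k$ in the columns of $Z^S$, and is constant if $S=\emptyset$. So Lemma 6 gives
$$\mathbf 1\{\|U\|>A_kt\}\le4(8k)^k\sum_S\mathbb P_Z\big(\|F(Z^S)\|>t\big).$$
Taking expectations and using (3) proves forward (T) with $D=4(16k)^k$. The same argument applied to (5) proves reverse (T). ∎

## 4. Proof of Theorem 2

Constants in $O(\cdot)$ depend only on $k$. We repeatedly use that at most $\binom k2m^{k-1}$ of the $k$-tuples from an $m$-element set have a repeated entry. Write $\bar x=n^{-1}\sum_ix_i$.

**(a)** Let the $X_i$ be Bernoulli$(\varepsilon)$, and take $h_{\mathbf i}=n^{-k}g$. Since $g$ is multi-affine, on $0/1$ inputs we have
$$|H(x^1,\dots,x^k)-g(\bar x^1,\dots,\bar x^k)|\le\delta_n=O(1/n).$$
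If all $X_i$ equal $1$, then $U\ge A_k-\delta_n$. If the array $(X^j_i)$ contains at most $n$ ones, then $(\bar X^1,\dots,\bar X^k)\in\Delta$, so $|V|\le1+\delta_n$. Therefore

$$\mathbb P(|U|\ge A_k-\delta_n)\ge\varepsilon^n,\qquad \mathbb P(|V|>1+\delta_n)\le2^{kn}\varepsilon^{n+1}.\tag{6}$$

Given $c<A_k$, fix $n$ and $t$ with $t>1+\delta_n$ and $ct<A_k-\delta_n$. For any finite $D$, (6) contradicts (T) once $\varepsilon$ is small. Since $V$ is bounded independently of $\varepsilon$, it also contradicts (C) for $\Phi(u)=(u-ct)_+$.

*Passing to a chaos.* Keep $n$ and $\varepsilon$ fixed. Each monomial of $H$ contains at most one variable from each row $x^j$. Add disjoint blocks $J_1,\dots,J_k$, each of $N$ new indices carrying Bernoulli$(\varepsilon)$ variables. For each row $j$ missing from a monomial, multiply that monomial by
$$(N\varepsilon)^{-1}\sum_{i\in J_j}x^j_i .$$
The result is a chaos of order $k$. The new factors are bounded by $1/\varepsilon$ and tend to $1$ in probability as $N\to\infty$. So the new $U,V$ converge boundedly in probability to the old ones. Our choice of $t$ used strict inequalities, so both violations persist for large $N$.

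**(b)** Let the $X_i$ be uniform on $\{e_1,\dots,e_k\}$, and take $h_{\mathbf i}=n^{-k}q$. Then
$$H(x^1,\dots,x^k)=q(\bar x^1,\dots,\bar x^k)+O(1/n).$$
Thus $|U|\le1+O(1/n)$ surely. With positive probability $X^j_i=e_j$ for all $i,j$, and then $V=B_k+O(1/n)$.

If $c<B_k$ and $n$ is large, choose $t>\|U\|_\infty$ with $ct<\|V\|_\infty$. In reverse (T), and in reverse (C) with $\Phi(u)=(u-ct)_+$, the left side is positive and the right side is zero.

**(c)** Let $n=m^3$, let the $X_i$ be Bernoulli$(m^{-2})$, and let $m\to\infty$. Write $\nu,\nu_1,\dots,\nu_k$ for the numbers of ones in $X,X^1,\dots,X^k$. Each of these, divided by $m$, tends to $1$ in probability. The event $\Omega_0$ that $X^1,\dots,X^k$ have disjoint supports has probability at least $1-\binom k2/m$. Put $\ell_J(x)=m^{-1}\sum_{i\in J}x_i$.

*Forward direction.* Let $E$ be $\ell_\infty$ over the $m$-element sets $J\subset[n]$. Let coordinate $J$ of $h_{\mathbf i}$ be $m^{-k}g$ if $\mathbf i\in J^k$, and $0$ otherwise. Coordinate $J$ of $H$ is then
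$$g(\ell_J(x^1),\dots,\ell_J(x^k))+O(1/m).$$
Some $J$ has $\ell_J(X)=\min(\nu/m,1)$, so $\|U\|\ge A_k-o_{\mathbb P}(1)$. On $\Omega_0$ we have $(\ell_J(X^j))_j\in\Delta$ for every $J$, so $\|V\|\le1+O(1/m)$.

Both norms are always $O(1)$. Hence $\liminf\|U\|_p\ge A_k$ and $\limsup\|V\|_p\le1$. For each fixed $m$, the procedure in (a) converts this example into a chaos, with an arbitrarily small change in both norms.

*Reverse direction.* Let $E$ be $\ell_\infty$ over the $k$-tuples $(J_1,\dots,J_k)$ of disjoint subsets of $[n]$, each of size at most $m$. For such a tuple put $\ell=(\ell_{J_1},\dots,\ell_{J_k})$. Define the corresponding coordinate of $H$ by expanding
$$q(\ell(x^1),\dots,\ell(x^k))$$
and deleting the monomials with a repeated index. This is a chaos with symmetric coefficients. The deletion changes each coordinate by $O(1/m)$.

By Lemma 5, $\|U\|\le(\nu/m)^k+O(1/m)$. On $\Omega_0$, choose $J_j\subset\operatorname{supp}X^j$ of size $\min(\nu_j,m)$. Then $\ell(X^j)=\min(\nu_j/m,1)\,e_j$, so $\|V\|\ge B_k-o_{\mathbb P}(1)$. Again both norms are always $O(1)$, so $\limsup\|U\|_p\le1$ and $\liminf\|V\|_p\ge B_k$. ∎

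**Remark.** In the first example of (a), replace $g$ by $k^kp_1\cdots p_k$. Let $X_i=\pm1$ with probability $\varepsilon/2$ each, and $X_i=0$ otherwise. By the AM–GM inequality, the same proof shows that the constant $k^k$ of [6, 11] for centered or symmetric chaos is optimal, even for real coefficients. In particular, the familiar constant $4$ for quadratic forms [16] cannot be lowered.

## 5. Proof of Theorem 3

The factor $k^k$ in $D$ came from Lemma 6: a polynomial in $Z^S$ may be large only when a few particular columns select particular rows. We will detect those columns by a derivative and set them deliberately. Lemma 8 shows that doing so costs only an exponential factor.

A *matching* is a set $M\subset[k]\times[n]$, possibly empty, with at most one element in each row and each column. Write $\mathbf 1_M$ for its indicator matrix, $z^M=\prod_{(j,i)\in M}z_{ji}$, and $\partial_M$ for the corresponding mixed derivative.

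A *matching polynomial* is a linear combination of the monomials $z^M$. For fixed samples, $F$ is an $E$-valued matching polynomial. If $f$ is a matching polynomial, then $\partial_Mf$ does not involve the columns of $M$, and

$$\partial_Mf(z)=\sum_{N\subset M}(-1)^{|M\setminus N|}f(z+\mathbf 1_N).\tag{7}$$

The next lemma uses the idea of global hypercontractivity, due to Keevash, Lifshitz, Long and Minzer [10].

**Lemma 7.** Let $W$ be a random selector with independent columns and $\mathbb P(W_{ji}=1)=\rho_j$, where $\sum_j\rho_j\le\frac12$. For every real matching polynomial $f$ there is a matching $M$ such that
$$\mathbb P\Big(|\partial_Mf(W)|\ge\tfrac12\|f(W)\|_2\ \text{ and }\ W\text{ vanishes on the columns of }M\Big)\ge2^{-12k-1}.$$

*Proof.* Choose $M$ maximizing $\|\partial_Mf(W)\|_2$. Put $u=\partial_Mf$ and $m=\|u(W)\|_2$, so that $m\ge\|f(W)\|_2$. For each matching $R$, the derivative $\partial_Ru$ is either zero or equal to $\partial_{M\cup R}f$. Hence $\|\partial_Ru(W)\|_2\le m$.

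Let $\rho$ also denote the matrix with entries $\rho_{ji}=\rho_j$. Expand $u(z)=\sum_Nc_N(z-\rho)^N$ over matchings $N$. Then
$$\partial_Ru(z)=\sum_{N\supset R}c_N(z-\rho)^{N\setminus R}.$$
At $z=W$, terms with different column sets are orthogonal. The covariance matrix of one column is $\operatorname{diag}(\rho)-\rho\rho^{\mathsf T}$, which dominates $\frac12\operatorname{diag}(\rho)$ by Cauchy–Schwarz. Tensorizing this bound over at most $k$ columns gives

$$\sum_{N\supset R}c_N^2\,\rho^{N\setminus R}\le2^km^2\qquad\text{for every matching }R.\tag{8}$$

Next we symmetrize. Let $W_i$ be column $i$, let $W_i'$ be an independent copy, and let $\epsilon_i$ be independent uniform signs. For convex $\psi$,
$$\mathbb E\psi(W_i-\mathbb EW_i)\le\mathbb E\psi(W_i-W_i')\le\mathbb E\psi(2\epsilon_iW_i).$$
Since $u^4$ is convex in each column, we may apply this to one column at a time. Writing $\epsilon^N$ for the product of the signs of the columns of $N$, we get
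$$\mathbb Eu(W)^4\le\mathbb E\Big(\sum_Nc_N2^{|N|}\epsilon^NW^N\Big)^4\le16^k\cdot16^k\;\mathbb E\Big(\sum_Nc_N^2W^N\Big)^2.$$
The last step applies Lemma 6(i), with $j=2$, conditionally on $W$. It uses that distinct matchings with $W^N=1$ have distinct column sets.

We have $\mathbb E\,W^NW^{N'}\le\rho^{N\cup N'}$. Grouping by $R=N\cap N'$ and applying (8) twice,
$$\mathbb E\Big(\sum_Nc_N^2W^N\Big)^2\le\sum_Nc_N^2\rho^N\sum_{R\subset N}\ \sum_{N'\supset R}c_{N'}^2\rho^{N'\setminus R}\le8^km^4.$$
Thus $\mathbb Eu(W)^4\le2^{11k}m^4$. The Paley–Zygmund inequality gives
$$\mathbb P(|u(W)|\ge m/2)\ge\tfrac9{16}\,2^{-11k}.$$
This event is independent of the columns of $M$, and those columns all vanish with probability at least $2^{-k}$. ∎

For a selector $z$, put
$$F^*(z)=\max_M\|F(z+\mathbf 1_M)\|,$$
where $M$ ranges over the matchings that use only zero columns of $z$.

**Lemma 8.** For every fixed selector $z$ and every $t>0$,
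$$\mathbb P(F^*(z)>3^kt)\le10^k\,\mathbb P(\|V\|>t).$$

*Proof.* Let $C$ be the set of zero columns of $z$. Let $Y=(Y^j_i)$ be the array with $F(z)=H(Y)$, as in Section 3. It is independent of $(X_i)_{i\in C}$. Let $Y'$ be a copy of $Y$ independent of everything else.

For $0\le r\le k$, let $V_r$ be the maximum of $\|H\|$ over all arrays obtained from $Y$ by replacing at most one entry in each of the first $r$ rows by the corresponding entry of $Y'$. Thus $V_0$ has the law of $\|V\|$.

*Step 1: $\mathbb P(F^*(z)>s)\le2^k\,\mathbb P(V_k>s)$ for every $s>0$.* We use a replacement argument in the style of McDiarmid [13].

Declare each column $i\in C$ *available* independently with probability $\frac12$. An available column offers the value $X_i$ in every row. A matching *succeeds* if all its columns are available and substituting the offered values into $Y$ at its positions gives $\|H\|>s$. A matching has at most $k$ columns. So the probability that some matching succeeds is at least $2^{-k}\mathbb P(F^*(z)>s)$.

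Now convert the columns of $C$ one at a time. A converted column $i$ is always available and offers $Y'^j_i$ in row $j$. We claim that a conversion does not decrease the probability that some matching succeeds.

Condition on everything except $X_i$, the availability of $i$, and $(Y'^j_i)_j$. If a matching avoiding column $i$ succeeds, the probability is $1$ both before and after conversion. Otherwise, let $\Gamma_j\subset\mathcal X$ be the set of values which, if offered at $(j,i)$, make some matching containing $(j,i)$ succeed. Put $\beta_j=\mathbb P(X_i\in\Gamma_j)$. Before conversion, the conditional probability is at most
$$\tfrac12\min\Big(1,\sum_j\beta_j\Big)\le1-e^{-\sum_j\beta_j}\le1-\prod_j(1-\beta_j).$$
The right side is the conditional probability after conversion, which proves the claim. Once all columns are converted, success implies $V_k>s$.

*Step 2: $\mathbb P(V_r>3s)\le5\,\mathbb P(V_{r-1}>s)$ for $1\le r\le k$.* Condition on all rows of $Y$ and $Y'$ except row $r$. Collect the values of $H$ occurring in $V_{r-1}$ into one vector $\Sigma$ in a finite $\ell_\infty$-sum of copies of $E$. This vector has the form $\Sigma=\sum_i\xi_i(Y^r_i)$, a sum of independent terms. Put $\Sigma'=\sum_i\xi_i(Y'^r_i)$. Then
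$$V_{r-1}=\|\Sigma\|,\qquad V_r\le\|\Sigma\|+\max_i\|\xi_i(Y^r_i)-\xi_i(Y'^r_i)\|.$$
Lévy's inequality [12, Proposition 2.3] states that independent symmetric vectors $\zeta_i$ satisfy $\mathbb P(\max_i\|\zeta_i\|>a)\le2\,\mathbb P(\|\sum_i\zeta_i\|>a)$. So the maximum above exceeds $2s$ with probability at most
$$2\,\mathbb P(\|\Sigma-\Sigma'\|>2s)\le4\,\mathbb P(\|\Sigma\|>s).$$
This proves Step 2.

Step 1 and $k$ applications of Step 2 prove the lemma. ∎

### Proof of Theorem 3(a)

For $T\subset S\subset[k]$, let $Z^S_T$ be $Z^S$ with the rows outside $T$ set to zero. Obtain $W^{S,T}$ from $Z^S_T$ by setting each column to zero independently with probability $\frac12$. Lemma 7 applies to each $W^{S,T}$. Put $K=2\cdot18^k$.

Fix samples for which $\|U\|>(1+\eta)A_kt$. By (4), there are a set $S$ and a norm-one functional $\varphi$ such that $f=\varphi\circ F$ satisfies
$$\mu:=\mathbb E_Zf(Z^S)>(1+\eta)t.$$

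*Case 1: $\|f(Z^S)\|_2\le K\mu$.* By Cauchy–Schwarz,
$$\eta\mu/2\le\mu-t\le\mathbb E_Z(f(Z^S)-t)_+\le K\mu\;\mathbb P_Z(f(Z^S)>t)^{1/2}.$$
Hence $\mathbb P_Z(\|F(Z^S)\|>t)\ge\eta^2/(4K^2)$.

*Case 2: $\|f(Z^S)\|_2>K\mu$.* An affine function $\psi$ satisfies $\psi(v)=2\psi(v/2)-\psi(0)$. Applying this in each row of $S$ gives
$$f(Z^S)=\sum_{T\subset S}2^{|T|}(-1)^{|S\setminus T|}f\big(\tfrac12Z^S_T\big).$$
Since $f$ is affine in each column, $f(\frac12Z^S_T)=\mathbb E[f(W^{S,T})\mid Z^S]$. The absolute values of the coefficients sum to at most $3^k$. So for some $T$,
$$\|f(W^{S,T})\|_2>3^{-k}Kt=2\cdot6^kt.$$
By Lemma 7, with probability at least $2^{-12k-1}$ we have $|\partial_Mf(W^{S,T})|>6^kt$ for a matching $M$ in the zero columns of $W^{S,T}$. By (7), this implies $F^*(W^{S,T})>3^kt$.

Combining the two cases, for all values of the samples,
$$\begin{aligned}\mathbf 1\{\|U\|>(1+\eta)A_kt\}\le{}&\frac{4K^2}{\eta^2}\sum_S\mathbb P_Z\big(\|F(Z^S)\|>t\big)\\&+2^{12k+1}\sum_{T\subset S\subset[k]}\mathbb P_W\big(F^*(W^{S,T})>3^kt\big).\end{aligned}$$
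The sums have $2^k$ and $3^k$ terms. Take expectations and use (3) and Lemma 8. The resulting factor in front of $\mathbb P(\|V\|>t)$ is
$$16\cdot648^k\eta^{-2}+2\,(30\cdot2^{12})^k\le3\cdot2^{17k}\eta^{-2}\le2^{18k}\eta^{-2}.\qquad∎$$

### Proof of Theorem 3(b)

Letting $t\downarrow0$ in forward (T) gives $\mathbb P(U\ne0)\le D\,\mathbb P(V\ne0)$. Take $n=k$, uniform signs $X_i$, and
$$H=\prod_{l=1}^{\lfloor k/2\rfloor}\big(x^{2l-1}_{2l-1}x^{2l}_{2l}+x^{2l-1}_{2l}x^{2l}_{2l-1}\big),$$
multiplied by $x^k_k$ if $k$ is odd. Then $U$ never vanishes, while $\mathbb P(V\neq0)=2^{-\lfloor k/2\rfloor}$.

Similarly, reverse (T) gives $\mathbb P(V\ne0)\le D\,\mathbb P(U\ne0)$. Take $n=k$, Bernoulli$(\varepsilon)$ variables, and $h_{\mathbf i}(s)=s_1\cdots s_k$. Then $\mathbb P(U\ne0)=\varepsilon^k$. Since $V$ is the permanent of $(X^j_i)$, inclusion–exclusion gives $\mathbb P(V\neq0)=(k!+o(1))\varepsilon^k$ as $\varepsilon\to0$. ∎

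## 6. Asymptotics and two consequences

**Proof of (1).** Put $\alpha=1/(1+w)$ and $\psi(u)=u-1-\log u\ge0$, with $\psi(0)=\infty$. Let $J$ be binomial with parameters $k,\alpha$. Using $e^{1+w}=1/w$, direct substitution gives
$$\binom kjj^k=(e^wk)^k\,\mathbb P(J=j)\,e^{-k\psi(j/(\alpha k))}.$$
By the central limit theorem, $k\psi(J/(\alpha k))$ converges in law to $w\gamma^2/2$, where $\gamma$ is standard normal. Therefore
$$\frac{k!\,B_k}{(e^wk)^k}\longrightarrow\mathbb Ee^{-w\gamma^2/2}=(1+w)^{-1/2}.$$
Stirling's formula gives the claim for $B_k$.

For $j\ge2$, Bernoulli's inequality gives
$$\frac{|a_j|}{j^k}=\frac{k-1}{j-1}\Big(1-\frac1j\Big)^{k-j}\le1.$$
This ratio tends to $(1+w)e^{-w}$ when $j/k\to\alpha$. The terms $j=0,1$ contribute at most $k+1$ to $A_k$. Bounded convergence gives $A_k\sim(1+w)e^{-w}\,k!\,B_k$, which is the claim for $A_k$. ∎

**Signed de Finetti representations.** Let $\kappa(k)$ be the least constant such that every exchangeable law of length $k$ can be written as $\int\nu^{\otimes k}\,d\lambda(\nu)$, where $\lambda$ is a signed measure on probability measures with total variation at most $\kappa(k)$. Janson [9] studied this constant and asked whether $\lim_k\kappa(k)^{1/k}$ exists.

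**Corollary 9.** We have $\kappa(k)=B_k$. Hence $\kappa(k)^{1/k}\to1/w$.

*Proof.* If $(\xi_1,\dots,\xi_k)$ is exchangeable, then by (2) its law equals
$$\sum_{S\neq\emptyset}b_{|S|}\,\mathbb E\Big[\Big(\frac1{|S|}\sum_{j\in S}\delta_{\xi_j}\Big)^{\otimes k}\Big].$$
So $\kappa(k)\le B_k$.

Conversely, let $\lambda$ represent a uniformly random ordering of $e_1,\dots,e_k$. Identify probability measures on this set with probability vectors $p$. Integrating the form $q$ of Lemma 5 gives
$$B_k=\int q(p,\dots,p)\,d\lambda(p)\le\|\lambda\|.\qquad∎$$

**Least deviation on the simplex.** On the face $\sigma_1=1$, the polynomial $g$ already appears in work of Xu [17]. For $k\ge3$, his polynomial is a symmetric multi-affine polynomial plus $\pm4\sigma_1(\sigma_1-1)$, and it takes the values $(-1)^{k-|S|}$ at $p_S$ for $S\neq\emptyset$. Let $r_k$ be its coefficient of $\sigma_k$.

Xu proved that the uniform distance on $\Delta$ from $p_1\cdots p_k$ to the polynomials of lower degree is at least $1/r_k$. He obtained equality for $k=3,4,5$ and conjectured it for all $k$.

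By uniqueness of the interpolation in Lemma 5, his multi-affine part differs from $g$ by a multiple of $1-\sigma_1$. So $g/r_k$ equals $p_1\cdots p_k$ plus terms of lower degree, and its uniform norm on $\Delta$ is $1/r_k$. The conjectured value is therefore correct for every $k\ge3$.
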